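\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{teorema}{Theorem}[section]
\newtheorem{lemma}[teorema]{Lemma}
\newtheorem{propos}[teorema]{Proposition}
\newtheorem{corol}[teorema]{Corollary}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\E{{\mathcal E}}
\def\PP{{\mathcal P}}
\def\O{{\mathcal O}}
\def\reg{{\rm reg}}

\title{Minimal kernels of weakly complete threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32E05, 32E40, 32U10, 32W20}

\begin{document}

\begin{abstract}
Mongodi, Slodkowski and Tomassini classified the complex surfaces with a real-analytic plurisubharmonic exhaustion by determining their minimal kernel. What does the kernel look like in dimension three, if the exhaustion is only smooth? We answer for threefolds which are K\"ahler or contain no compact surface. Either every locally bounded plurisubharmonic function solves the homogeneous Monge--Amp\`ere equation, or the kernel is a proper analytic subset and, on each relatively compact open set, it is the union of the positive-dimensional components of the fibres of a holomorphic map to $\C^N$. In particular, one point of strict plurisubharmonicity yields three independent holomorphic functions on every sublevel set. We deduce a Nakai--Moishezon criterion for Steinness, valid for all threefolds with a smooth plurisubharmonic exhaustion.
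\end{abstract}

\maketitle

\section{Introduction}

In \cite{mst}, Mongodi, Slodkowski and Tomassini proved that a surface with a real-analytic plurisubharmonic (psh) exhaustion is a modification of a Stein space, is proper over an open Riemann surface, or is of Grauert type; in \cite{MS}, Mongodi and Slodkowski extended this to its subdomains with a continuous psh exhaustion. Both works rest on the \emph{minimal kernel} of \cite{ST}: the set $\Sigma$ of points where no smooth psh exhaustion is strictly psh. Continuous exhaustions define in the same way a set $\Sigma^0\subseteq\Sigma$.

In higher dimension, the kernel is known to be a union of compact local maximum sets \cite{ST} and to carry all Levi currents \cite{Sib,BM}. The arguments that give it an analytic structure are confined to surfaces, and the equality $\Sigma^0=\Sigma$ is recorded as an open question in \cite{BM}. We prove the following.

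\begin{teorema}\label{teo_main}
Let $X$ be a connected complex threefold with a smooth psh exhaustion. Assume that $X$ is K\"ahler, or that it contains no compact complex surface. Then exactly one of the following holds:
\begin{enumerate}
\item $(dd^cu)^3=0$ for every locally bounded psh function $u$ on $X$, and $\Sigma^0=\Sigma=X$;
\item $\Sigma^0=\Sigma$ is a proper analytic subset of $X$, and for every open $U\Subset X$ there is a holomorphic map $f:U\to\C^N$ such that $\Sigma\cap U$ is the set of points which are not isolated in their fibre.
\end{enumerate}
In case $(2)$, each irreducible component of $\Sigma$ is a compact curve, a compact surface, or a noncompact surface of the following kind: on its desingularization, each component of a regular level of a smooth psh exhaustion of $X$ is Levi-flat, with leaves all compact or all dense. If no component is noncompact, $X$ is a modification of a Stein space.
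\end{teorema}

So the fibred and Grauert type surfaces reappear, as subvarieties, as the only obstruction to the Levi problem in case (2). They do occur: over a Grauert type surface $S$ which is a non-torsion flat line bundle on a compact curve, pull back a negative line bundle from the curve. The kernel of the total space is the zero section $S$, and the total space is not holomorphically convex.

A problem going back to Grauert and Riemenschneider (see \cite{Siu2}) asks whether one strictly pseudoconvex boundary point forces a pseudoconvex domain to carry many holomorphic functions. For surfaces and real-analytic boundaries, see \cite{DO}. Theorem \ref{teo_main} gives a positive answer for the sublevel sets of our threefolds, since $f$ has generic rank $3$. It is also a noncompact counterpart of the theorems of Demailly--P\u aun \cite{DP} and Collins--Tosatti \cite{CT} on nef classes of positive volume. Smoothness of the exhaustion is a real hypothesis: by Chen and Xiao \cite{CX}, it can always be achieved on weakly complete surfaces, but not on threefolds.

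The compact proofs use a cohomological bound on mixed Monge--Amp\`ere masses, which is not available when $\Sigma$ reaches the boundary. We replace it by two opposite inequalities. Let $u$ be the psh envelope of a logarithmic well of depth $1$ and radius about $e^{-\ell/2}$ around a piece of $\Sigma$, with Monge--Amp\`ere mass $V$ and Dirichlet energy $\E$. The local maximum property gives $V\lesssim \E/\ell$, and a Hodge index argument gives $\E^2\lesssim V$. Hence $\E\lesssim1/\ell$, which means that $\Sigma$ has finitely many sheets. The use of envelopes and contact sets is inspired by \cite{WN,DT}, and the proof of a Hodge inequality through a linear elliptic equation by \cite{Bu}.

\medskip

The paper is arranged as follows. Section 2 collects the tools from pluripotential theory. Section 3 shows, in every dimension, that the kernel is either the whole manifold or locally pluripolar. Section 4 proves that its pseudoconcave part is a complex surface, and Section 5 that this surface is negatively embedded along a generic level. Section 6 completes the proof of Theorem \ref{teo_main} and draws some consequences.

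\section{Preliminary results}

Let $X$ be a connected noncompact manifold of dimension $n\ge2$, with a Hermitian form $\omega$ and a smooth psh exhaustion $\phi$; set $\theta=dd^c\phi$. Replacing $\phi$ by $e^\phi$, we assume
\begin{equation}\label{eq_grad}
d\phi\wedge d^c\phi\le C\theta\quad\text{on compact sets.}
\end{equation}
We denote by $\Omega$ a component of a regular sublevel set, normalized to be $\{\phi<0\}$. Constants implied by $\lesssim$ do not depend on the function $u$ or on the parameter $\ell$ below. The theory of \cite{BT1,BT2} is used freely.

We say that a closed set $F$ has \emph{order $k$} if, whenever a smooth function has a local maximum on $F$ at $x$, its Levi form at $x$ has at most $n-k$ positive eigenvalues. It is enough to test strict maxima. Sets of order $1$ are the local maximum sets, and sets of order $n-1$ are the pseudoconcave sets \cite{Sl}. We shall use these facts.

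\begin{enumerate}
\item[(a)] The closure of a union of sets of order $k$ has order $k$. If $F$ has order $k$ in the complement of a proper analytic set $\{g=0\}$, so has its closure (add $\epsilon\log|g|$ to a test function).
\item[(b)] A pseudoconcave subset of a proper analytic set is a union of components of codimension one. A local maximum set contained in a curve is a union of components of the curve.
\item[(c)] (Hartogs, Oka, Nishino; see \cite[Ch.~4]{Ni}.) A pseudoconcave subset of $\Delta^{n-1}\times\Delta$ which stays away from $\Delta^{n-1}\times b\Delta$, and has finite fibres over a set of positive measure, is a complex hypersurface. The points of a pseudoconcave set near which it is not a hypersurface form a pseudoconcave set.
\item[(d)] (\cite{ST}.) There is a smooth \emph{minimal} exhaustion, i.e.\ one which is strictly psh exactly outside $\Sigma$. The intersections of $\Sigma$ with its levels are local maximum sets, if not empty.
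\end{enumerate}

Let $\PP$ be the class of psh functions $u$ on $\Omega$ with $\Lambda\phi\le u\le0$ for some $\Lambda$, and let $V(u)=\int_\Omega(dd^cu)^n$.

\begin{lemma}\label{lmm_energy}
Fix $\rho\in\PP$ and put $I_j=\int_\Omega(-u)(dd^cu)^{j-1}\wedge(dd^c\rho)^{n+1-j}$ for $u\in\PP$. Then $I_j\lesssim V(u)^{j/n}$ for $1\le j\le n$. If $V(\rho)>0$, then $\|u\|_{L^1(L)}\lesssim V(u)^{1/n}$ for each compact $L\subset\Omega$.
\end{lemma}

\begin{proof}
The argument is that of \cite{Ce}. Mixed masses of functions in $\PP$ are finite, by comparison with $\Lambda\phi$. If $T$ is a product of $n-1$ currents $dd^cw$ with $w\in\PP$, then $\int(-u)dd^cv\wedge T=\int du\wedge d^cv\wedge T$ on $\PP$: replace $u$ by $\min(u+\epsilon,0)$ and let $\epsilon\to0$. So this pairing is symmetric and semipositive.

With $I_0=\int(-\rho)(dd^c\rho)^n$, the Cauchy--Schwarz inequality gives $I_j^2\le I_{j-1}I_{j+1}$. Since $I_n=\int(-\rho)(dd^cu)^n\lesssim V(u)$, the first claim follows. If a compact set $K$ has positive $(dd^c\rho)^n$-measure, then $\|u\|_{L^1(L)}\lesssim|\sup_Ku|\lesssim I_1$.
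\end{proof}

An \emph{obstacle} is a nonzero continuous function $h:\Omega\to[-1,0]$ with compact support, locally semiconcave in $\{h<0\}$. Its \emph{envelope} $u$ is the largest psh function below $h$. Then $u\in\PP$ and $-1\le u<0$. By Alexandrov's theorem, $dd^ch$ is defined pointwise almost everywhere in $\{h<0\}$.

\begin{lemma}\label{lmm_contact}
Suppose that almost every point of $\{h<0\}$ where $dd^ch\ge0$ lies in the compact set $L$, and that there $dd^ch$ has $k$ eigenvalues at most $\eta$. Then
$$V(u)\le C_n\,\eta^k\int_L(dd^cu)^{n-k}\wedge\omega^k .$$
\end{lemma}

\begin{proof}
By balayage, $\mu=(dd^cu)^n$ is carried by $A=\{u=h\}\subset\{h<0\}$. For $x\in A$, choose in a chart an affine function $p$ with $p(x)=h(x)$ and $h\le p+C|z-x|^2$. Set $u_r(z)=r^{-2}(u-p)(x+rz)$, and define $h_r$ likewise.

Since $u_r\le h_r\le C|z|^2$ and $u_r(0)=0$, both families are bounded in $L^1_{\rm loc}$. By semiconcavity, $h_r\ge-C'$ on the unit ball. So $u_r=\max(u_r,-C'-1)$ on a plurifine open set containing the rescaled contact set, and the Chern--Levine--Nirenberg inequality gives $\mu(B(x,r))\le C''r^{2n}$, locally uniformly in $x\in A$. Thus $\mu$ is absolutely continuous.

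Almost every $x\in A$ is a density point of $A$, a Lebesgue point of $dd^cu$, and a point where $h_r$ converges uniformly to a quadratic form $Q$. Then $u_r\to Q$ in $L^1_{\rm loc}$. Hence $Q$ is psh and the absolutely continuous part $(dd^cu)_{ac}$ equals $dd^ch$ at $x$. The function $\max(u_r,Q-\epsilon)$ is within $\epsilon+o(1)$ of $Q$, and equals $u_r$ on a plurifine neighbourhood of the rescaled contact set. Letting $r\to0$ and then $\epsilon\to0$, we find that the density of $\mu$ at $x$ is at most
$$(dd^ch)^n\le C_n\eta^k(dd^ch)^{n-k}\wedge\omega^k.$$
Finally, $(dd^cu)_{ac}^{n-k}\wedge\omega^k\le(dd^cu)^{n-k}\wedge\omega^k$, by local convolution and Fatou's lemma.
\end{proof}

Fix a smooth embedding $\iota:X\to\R^N$. For a compact $F\subset\Omega$, the function $\delta(x)=\min_{y\in F}|\iota(x)-\iota(y)|^2$ is locally semiconcave. For small fixed $r$ and large $\ell$ we have the obstacle
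\begin{equation}\label{eq_well}
h_\ell=\frac1\ell\min\Big\{0,\ \log\frac{\delta+e^{-\ell}}{r^2}\Big\},
\end{equation}
which is at most $-1/2$ on $\{\delta\le e^{-\ell}\}$.

\begin{lemma}\label{lmm_dist}
If $F$ has order $k$, then almost everywhere in $\{\delta<r^2\}$ the form $dd^c\log(\delta+e^{-\ell})$ has $k$ eigenvalues at most $C_0$, with $C_0$ independent of $\ell$.
\end{lemma}

\begin{proof}
Let a smooth function $f$ touch $\log(\delta+e^{-\ell})$ from below at $x$. Let $y\in F$ realize $\delta(x)$, and write $x=y+v$ in a chart. The function $D(y')=|\iota(y'+v)-\iota(y')|^2$ is comparable to $|v|^2$, and its derivatives are $O(|v|^2)$. So $\log(D+e^{-\ell})$ is uniformly bounded in its first and second derivatives. Since $\delta(y'+v)\le D(y')$ on $F$, the function $f(y'+v)-\log(D(y')+e^{-\ell})$ has a local maximum on $F$ at $y$. Hence $dd^cf(x)$ has $k$ eigenvalues at most $C_0$. At a point of twice differentiability, take for $f$ the Taylor polynomial minus $\epsilon|z-x|^2$.
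\end{proof}

\begin{lemma}\label{lmm_slices}
Let $u_\ell\le0$ be bounded psh functions on $\Delta^{n-1}\times\Delta$, tending to $0$ in $L^1_{\rm loc}$. Let $F$ be closed, with fibres $F_z\subset\Delta$, and suppose that $u_\ell(z,\cdot)\le-c<0$ within distance $e^{-\ell}$ of $F_z$. Then
$$2\pi c^2\int_{\Delta^{n-1}}\#F_z\le\liminf_{\ell\to\infty}\ \ell\int|\nabla u_\ell|^2 .$$
\end{lemma}

\begin{proof}
Along a subsequence realizing the lower limit, $u_\ell(z,\cdot)\to0$ in $L^1_{\rm loc}$ for almost every $z$. Take disjoint discs around finitely many points of $F_z$. The mean of $u_\ell(z,\cdot)$ tends to $0$ on their boundaries, and is at most $-c$ on the concentric circles of radius $e^{-\ell}$. So each disc carries energy at least $2\pi(c^2-o(1))/\ell$. Fatou's lemma concludes the proof.
\end{proof}

\section{Minimal kernel and local maximum sets}

\begin{propos}\label{prp_compact}
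Suppose that some locally bounded psh function on $X$ has nonzero Monge--Amp\`ere measure in $\Omega$. Let $F\subset\Omega$ be compact.
\begin{enumerate}
\item If $F$ is a local maximum set, it is pluripolar in $\Omega$.
\item If $F$ is pseudoconcave, it is a finite union of compact hypersurfaces.
\end{enumerate}
\end{propos}

\begin{proof}
If $\rho_0$ is the given function, Lemma \ref{lmm_energy} applies to $\rho=\max(\rho_0-C,\Lambda\phi)$, with $C$ and then $\Lambda$ large. Let $u_\ell$ be the envelope of \eqref{eq_well}, and $V=V(u_\ell)$.

In case (1), Lemmas \ref{lmm_contact} and \ref{lmm_dist} and the Chern--Levine--Nirenberg inequality give $V\lesssim1/\ell$. So $u_\ell\to0$ in $L^1_{\rm loc}$, while $u_\ell\le-1/2$ on $F$. The sum of a sparse subsequence is psh and equals $-\infty$ on $F$.

In case (2), the same lemmas give, for suitable compact sets $L,L'$,
$$V\lesssim\ell^{1-n}\int_Ldd^cu_\ell\wedge\omega^{n-1}\lesssim\ell^{1-n}\|u_\ell\|_{L^1(L')}\lesssim\ell^{1-n}V^{1/n}.$$
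Hence $V\lesssim\ell^{-n}$, and $\ell u_\ell$ is bounded in $L^1_{\rm loc}$. A limit is a psh function below $\log(\delta/r^2)$, so its Lelong numbers on $F$ have a positive lower bound. By Siu's theorem \cite{Siu1}, $F$ lies in a proper analytic set, and (b) applies.
\end{proof}

Taking $\phi$ minimal and using (a) and (d), we obtain a dichotomy in every dimension.

\begin{corol}\label{cor_polar}
Either $(dd^cu)^n=0$ for every locally bounded psh function $u$ on $X$, and then $\Sigma^0=\Sigma=X$, or $\Sigma$ is locally pluripolar.
\end{corol}

\begin{corol}\label{cor_null}
Let $A$ be a connected smooth surface with a smooth psh exhaustion $\phi$ satisfying \eqref{eq_grad} and $\theta^2=0$. Then each component $K$ of a regular level is Levi-flat, the form $\alpha=d^c\phi|_K$ is closed, and the leaves are all compact or all dense in $K$. Moreover, $(dd^cu)^2=0$ for every locally bounded psh function $u$ on $A$.
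\end{corol}

\begin{proof}
By \eqref{eq_grad}, $\theta$ is a multiple of $d\phi\wedge d^c\phi$ at regular points, so $d\alpha=0$. A nonsingular closed $1$-form on a compact connected manifold has dense leaves or defines a fibration over the circle. The set $K$ is a local maximum set and is not pluripolar, so the last claim follows from Proposition \ref{prp_compact}. If $A$ is compact, it is trivial.
\end{proof}

\section{The pseudoconcave part of the kernel}

From now on $n=3$, $\phi$ is minimal and $\Sigma$ is locally pluripolar. Up to Proposition \ref{prp_energy}, we only use that $\theta>0$ outside a closed locally pluripolar set $\Sigma$; those results therefore apply to blow-ups as well.

For $u\in\PP$ and $L\Subset\Omega$, put $\E_L(u)=\int_Ldu\wedge d^cu\wedge\omega^2$. Lemma \ref{lmm_energy}, with $\rho=\phi$, gives
\begin{equation}\label{eq_I}
I_2=\int_\Omega du\wedge d^cu\wedge\theta^2\lesssim V^{2/3},\qquad I_3=\int_\Omega(-u)(dd^cu)^2\wedge\theta\lesssim V .
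\end{equation}
The identity $dd^c(du\wedge d^cu)=-(dd^cu)^2$ shows that, if $L'$ is a compact neighbourhood of $L$,
\begin{equation}\label{eq_mixed}
\int_L(dd^cu)^2\wedge\omega\lesssim\E_{L'}(u).
\end{equation}

\begin{lemma}\label{lmm_barrier}
Let $Z$ be closed in an open set $W\subseteq\Omega$, and let $\Gamma\ge0$ be a smooth $(2,2)$-form. Let a smooth function $f$ have a strict local maximum on $Z$ at $x$. Assume that $dd^cf(x)$ has two positive eigenvalues, or that $\Gamma\wedge df\wedge d^cf\ne0$ at $x$. Then there are a neighbourhood $U$ of $x$ and compact sets $L\subset W\setminus Z$, $L'\subset W$ such that, for $u\in\PP$,
$$\E_U(u)\lesssim\E_L(u)+\int_{L'}du\wedge d^cu\wedge\Gamma .$$
\end{lemma}

\begin{proof}
Let $f(x)=0$ and $f_1=\max(f+\eta,0)$, with $\eta>0$ small. Put $\beta=\chi f_1^4\beta_0$, where $\beta_0$ is a constant positive $(1,1)$-form in a chart and $\chi$ is a cutoff function equal to $1$ near $x$. On a neighbourhood of $Z\cap\operatorname{supp}\beta$ we have $\chi=1$, $f_1\le2\eta$ and
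$$dd^c\beta=12f_1^2\,df\wedge d^cf\wedge\beta_0+4f_1^3\,dd^cf\wedge\beta_0 .$$
In the first case, choose $\beta_0$ so that $dd^cf\wedge\beta_0>0$. In the second, $df\wedge d^cf\wedge\beta_0+\Gamma>0$. In both cases, $dd^c\beta+\Gamma$ is semipositive on that neighbourhood and positive at $x$. The rest of $\operatorname{supp}\beta$ is a compact set $L$ disjoint from $Z$. The claim follows from $\int du\wedge d^cu\wedge dd^c\beta=-\int(dd^cu)^2\wedge\beta\le0$.
\end{proof}

Let $Y$ be the set of points of $\Omega$ having no neighbourhood $U$ such that $\E_U(u)\lesssim I_2$ on $\PP$. It is closed and contained in $\Sigma$. By Lemma \ref{lmm_barrier} with $\Gamma=\theta^2$, the set $Y$ is pseudoconcave, and $\theta^2$ vanishes on $Y$ wherever $Y$ is a smooth complex surface.

A \emph{window} is a set $W=\Omega\cap\phi^{-1}(J)$ which meets no compact surface, where $J\Subset(-\infty,0)$ is an open interval of regular values. By (a) and Proposition \ref{prp_compact}, each set $\Omega\cap\{\phi\le t\}$, $t<0$, contains only finitely many compact surfaces. So the values belonging to windows form a dense open set.

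\begin{lemma}\label{lmm_bony}
Let $W$ be a window and $Z\subseteq\Sigma\cap W$ be closed in $W$. Suppose that $df\wedge d^cf\wedge\theta\wedge\omega=0$ at $x$ whenever $f$ has a strict local maximum on $Z$ at $x$. Then $Z$ is empty.
\end{lemma}

\begin{proof}
By \eqref{eq_grad}, every such $df$ vanishes on $H=\ker d\phi\cap\ker d^c\phi$. By Bony's theorem \cite[Th.~2.1]{Bo}, $Z$ is invariant under the flows of the sections of $H$. The orbits of these flows are immersed submanifolds of the levels, whose tangent spaces contain $H$ \cite{Su}. An orbit in $Z$ cannot be open in its level, because $Z$ is locally pluripolar; so it is a complex surface. Thus $Z\cap\{\phi=t\}$ is compact and pseudoconcave. By Proposition \ref{prp_compact} it is a union of compact surfaces, hence empty.
\end{proof}

The next lemma is the Hodge index inequality.

\begin{lemma}\label{lmm_hodge}
For $u\in\PP$ with $-1\le u<0$, there is a bounded function $G\ge0$ on $\Omega$ such that
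$$dd^cG\wedge\theta\wedge\omega=-du\wedge d^cu\wedge\theta\wedge\omega,\qquad\int_\Omega G\,\theta^3\lesssim I_2+I_3^{1/2}.$$
\end{lemma}

\begin{proof}
Extend $u$ across $b\Omega$ by $\Lambda\phi$. By \cite[Th.~2]{BK}, there are smooth functions $u_j\downarrow u$ near $\overline\Omega$ with $dd^cu_j\ge-\epsilon_j\omega$ and $\epsilon_j\to0$. Fix $a>0$ and a smooth nonincreasing function $\kappa$, equal to $1$ on $(-\infty,-2a]$ and to $0$ on $[-a,\infty)$. The forms $\sigma=\kappa(u_j)^2du_j\wedge d^cu_j$ are supported in a fixed compact subset of $\Omega$. With $\gamma=\theta+\epsilon\omega$, solve the elliptic problem
$$dd^cg\wedge\gamma\wedge\omega=\sigma\wedge\gamma\wedge\omega,\qquad g|_{b\Omega}=0 .$$
Below, $o(1)$ refers to letting $j\to\infty$ and then $\epsilon\to0$.

Let $\Phi''=\kappa^2$ and $\Phi'(-1)=\Phi(0)=0$. Then $dd^c\Phi(u_j)\ge\sigma-\epsilon_j\omega$ and $\Phi(u_j)\ge u$, and the maximum principle gives
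$$u-o(1)\le g\le0 .$$
Since $\kappa'\le0$, the form
$$-dd^c\sigma=\kappa^2(dd^cu_j)^2+2\kappa\kappa'\,du_j\wedge d^cu_j\wedge dd^cu_j$$
is at most $\kappa^2(dd^cu_j+\epsilon_j\omega)^2$ plus a form of mass $o(1)$. The masses of $\sigma$ and $d\sigma$ are bounded, by the Cauchy--Schwarz and Chern--Levine--Nirenberg inequalities, and $d\gamma=O(\epsilon)$. Therefore
\begin{equation}\label{eq_cross}
\int\sigma\wedge dd^cg\wedge\gamma=\int g\,dd^c\sigma\wedge\gamma+o(1)\le I_3+o(1).
\end{equation}
Write $g=\lambda\phi$ near $b\Omega$. Stokes' theorem gives
\begin{equation}\label{eq_bdry}
\int(dd^cg)^2\wedge\gamma=\int_{b\Omega}\lambda^2d^c\phi\wedge\theta\wedge\gamma-\epsilon\int dg\wedge d^cg\wedge dd^c\omega .
\end{equation}
The boundary term is nonnegative.

The last term vanishes if $\omega$ is K\"ahler, and is $o(1)$ in general. Indeed, multiplying the equation by $g\chi^2$, with $0\le\chi\le1$, and integrating by parts,
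$$\int\chi^2dg\wedge d^cg\wedge\gamma\wedge\omega\le C\int\chi^2du_j\wedge d^cu_j\wedge\omega^2+C\|\chi\|_{W^{1,2}}^2 .$$
The choice $\chi=1$ shows that $\epsilon\int|\nabla g|^2=o(1)$ outside any neighbourhood of $\Sigma$. As $\Sigma\cap\overline\Omega$ has zero Newtonian capacity, we can also take $\chi=1$ near it with $\|\chi\|_{W^{1,2}}$ arbitrarily small. Since $\gamma\ge\epsilon\omega$, the remaining contribution is arbitrarily small.

Let $P=\sigma-dd^cg$. As $\sigma^2=0$, \eqref{eq_cross} and \eqref{eq_bdry} give
$$-\int P^2\wedge\gamma\le2I_3+o(1).$$
At each point, $q(\alpha,\beta)=\alpha\wedge\beta\wedge\gamma/\omega^3$ has signature $(1,8)$ on real $(1,1)$-forms, with $q(\omega,\omega)>0$ and $q(P,\omega)=0$. Hence
$$q(P,\theta)^2\le-q(P,P)\,\frac{q(\theta,\omega)^2}{q(\omega,\omega)}\le-Cq(P,P),$$
with $C$ independent of $\epsilon$. Both $g$ and $\phi$ vanish on $b\Omega$, so
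$$\int(-g)\theta^3+o(1)=\int(-\phi)(\sigma-P)\wedge\theta\wedge\gamma\le C(I_2+I_3^{1/2})+o(1).$$
Take for $G$ a weak$^*$ limit of $-g$ as $j\to\infty$, $\epsilon\to0$ and $a\to0$.
\end{proof}

\begin{propos}\label{prp_energy}
If $L$ is a compact subset of a window $W$, then $\E_L(u)\lesssim V^{1/2}+V^{2/3}$ for $u\in\PP$ with $-1\le u<0$.
\end{propos}

\begin{proof}
We claim that each point of $W$ has a neighbourhood $U$ such that
$$\E_U(u)\lesssim I_2+\int_{L'}du\wedge d^cu\wedge\theta\wedge\omega,\qquad\int_UG\,\omega^3\lesssim\int_\Omega G\,\theta^3,$$
for some compact $L'\subset W$, all $u\in\PP$, and all bounded $G\ge0$ with $dd^cG\wedge\theta\wedge\omega\le0$. For each inequality, the set $Z$ of points where this fails is closed in $W$ and contained in $\Sigma$. It suffices to check the hypothesis of Lemma \ref{lmm_bony}.

For the first inequality, this is Lemma \ref{lmm_barrier} with $\Gamma=\theta\wedge\omega$. For the second, repeat its proof with $\beta=\chi f_1^4\omega$: we have $\int G\,dd^c\beta\wedge\theta\le0$ and, near $Z$,
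$$dd^c\beta\wedge\theta=12f_1^2\,df\wedge d^cf\wedge\theta\wedge\omega+O(f_1^3).$$
This proves the claim.

Now let $G$ be given by Lemma \ref{lmm_hodge}, and let $\chi$ be a cutoff function in $W$ equal to $1$ on $L'$. Then
$$\int_{L'}du\wedge d^cu\wedge\theta\wedge\omega\le-\int G\,dd^c(\chi\omega)\wedge\theta\lesssim\int_\Omega G\,\theta^3\lesssim I_2+I_3^{1/2},$$
and \eqref{eq_I} concludes the proof.
\end{proof}

\begin{propos}\label{prp_window}
In a window $W$, the set $Y$ is a complex surface or is empty, and $\Sigma\setminus Y$ contains no germ of a complex surface.
\end{propos}

\begin{proof}
Let $F=\Sigma\cap\Omega\cap\phi^{-1}(J')$, where $J'$ is a compact subinterval of $J$. Let $u_\ell$ be the envelope of \eqref{eq_well}, with $\{\delta\le r^2\}\subset W$. As in Proposition \ref{prp_compact}, $V\to0$ and $u_\ell\to0$ in $L^1_{\rm loc}$. Lemmas \ref{lmm_contact} and \ref{lmm_dist}, inequality \eqref{eq_mixed} and Proposition \ref{prp_energy} give
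$$V\lesssim\E_{L'}(u_\ell)/\ell\lesssim V^{1/2}/\ell .$$
So $V\lesssim\ell^{-2}$. It follows that $\E_L(u_\ell)\lesssim\ell^{-1}$ for $L\Subset W$, and $\E_L(u_\ell)\lesssim\ell^{-4/3}$ for $L\Subset\Omega\setminus Y$. By Lemma \ref{lmm_slices}, the second bound excludes germs of surfaces in $F\setminus Y$.

Let $x\in Y$ with $\phi(x)$ interior to $J'$. Some line through $x$ meets $F$ in a closed polar set, so $x$ is the centre of a polydisc with $F\cap(\overline\Delta{}^2\times b\Delta)=\emptyset$. By the first bound and Lemma \ref{lmm_slices}, almost every fibre of $F$, hence of $Y$, is finite. Now apply (c).
\end{proof}

The following is the only step which uses the alternative hypothesis of Theorem \ref{teo_main}.

\begin{propos}\label{prp_Y}
If $X$ is K\"ahler or contains no compact surface, then $Y$ is a closed complex surface in $\Omega$, or is empty.
\end{propos}

\begin{proof}
Let $t$ belong to a window. The points of $Y\cap\{\phi<t\}$ where $Y$ is not a surface form a compact pseudoconcave set, by (c) and Proposition \ref{prp_window}. So they lie in the union $Y_0$ of the compact surfaces $Y_1,\dots,Y_m$ of $\Omega\cap\{\phi<t\}$. We may thus assume that $\omega$ is K\"ahler. By (b) and Bishop's extension theorem, it suffices to show that $Y\setminus Y_0$ has finite volume near $Y_0$.

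\emph{Step 1.} Let $D=\sum a_iY_i\ne0$ with $a_i\ge0$. Choose metrics with $|s_D|=1$ near $b\Omega$, so that $\tau=[D]-dd^c\log|s_D|^2$ has compact support. Solve $(\tau-dd^cg)\wedge\omega^2=0$ with $g=\lambda\phi$ near $b\Omega$. Since primitive forms have nonpositive square,
$$0\ge\int(\tau-dd^cg)^2\wedge\omega=D\cdot D\cdot\omega+\int_{b\Omega}\lambda^2d^c\phi\wedge\theta\wedge\omega .$$
If $D\cdot D\cdot\omega\ge0$, then $\tau=dd^cg$, and $\lambda=0$ on the nonempty set $b\Omega\setminus\Sigma$. But then $g+\log|s_D|^2$ is psh, nonconstant and zero on $b\Omega$, which contradicts Hopf's lemma. So $D\cdot D\cdot\omega<0$.

By the Perron--Frobenius theorem, a real matrix $B$ with nonnegative off-diagonal entries satisfies the following alternative:
\begin{equation}\label{eq_PF}
\begin{gathered}
\text{either $aB<0$ for some row vector $a>0$,}\\
\text{or $aB\ge0$ for some $a\ge0$, $a\neq0$.}
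\end{gathered}
\end{equation}
Hence there is a divisor $E=\sum a_iY_i$, $a_i>0$, with $E\cdot Y_j\cdot\omega<0$ for all $j$. Let $\Theta$ be its curvature form.

\emph{Step 2.} There is a smooth $f$ with $(dd^cf-\Theta)\wedge\omega>0$ at the points of $Y_0$. Otherwise, the Hahn--Banach theorem gives a positive $(1,1)$-current $S\ne0$ supported in $Y_0$, with $\int S\wedge\omega\wedge\Theta\ge0$ and $\int S\wedge\omega\wedge dd^cf=0$ for all $f$.

Test with $f=\chi|s|^2$, where $s$ is a local equation of $Y_0$. This shows that $S=g[Y_0]$ on $Y_{0,\reg}$, and then $g\ge0$ is harmonic. The components of $Y_{0,\reg}$ are parabolic, since the singular set has zero capacity, so $g$ is a constant $c_j$ on each. The positive current $S-\sum c_j[Y_j]$ satisfies the same equation and is supported in a curve; the same test, with two independent equations, shows that it vanishes. So $\int S\wedge\omega\wedge\Theta=\sum c_jE\cdot Y_j\cdot\omega<0$, a contradiction.

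\emph{Step 3.} The function $\psi=\log|s_E|^2+f$ satisfies $dd^c\psi\wedge\omega\ge c\,\omega^2$ in a deleted neighbourhood of $Y_0$. Let $\chi$ be a cutoff function in that neighbourhood, equal to $1$ near $Y_0$. For large $s$, the function $\max(\psi+s,0)$ vanishes near $Y_0$, so Stokes' theorem gives
$$c\int_{Y\cap\{\psi>-s\}}\chi\,\omega^2\le\int_{Y\setminus Y_0}\chi\,dd^c\max(\psi+s,0)\wedge\omega=\int_{Y\setminus Y_0}\psi\,dd^c\chi\wedge\omega .$$
The right side does not depend on $s$.
\end{proof}

\section{Negativity along a generic level}

Let $\pi:\widetilde\Omega\to\Omega$ be an embedded resolution of $Y$, biholomorphic outside its singular set, so that $Z=\pi^{-1}(Y)$ has simple normal crossings. We write $\phi$ for $\phi\circ\pi$, and in this section $\omega$ is a Hermitian form on $\widetilde\Omega$. The form $\theta^2$ vanishes on every component of $Z$, since the exceptional ones are mapped into a curve.

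Choose $t<0$ which belongs to a window of $\Omega$, to a window of a relatively compact sublevel domain of $\widetilde\Omega$ containing $\{\phi\le t\}$, and is a regular value of $\phi$ on all the intersections of components of $Z$. Such values are dense. Put $M=\{\phi=t\}\subset\widetilde\Omega$. For $t'>t$ close to $t$, let $Z_1,\dots,Z_m$ be the components of $Z\cap\{\phi<t'\}$ which meet $M$. Each connected component $K$ of $Z_i\cap M$ is as in Corollary \ref{cor_null}; we orient it as a boundary.

\begin{lemma}\label{lmm_sign}
Let $\Theta$ be a closed real $2$-form on $Z_i$. The integrals $\int_K\Theta\wedge\alpha$ over the components $K$ of $Z_i\cap M$ are all positive, all negative or all zero.
\end{lemma}

\begin{proof}
Suppose that the connected manifold $A=Z_i\cap\{\phi\le t\}$ has boundary components $K_1,\dots,K_p$, $p\ge2$. Solve $\omega\wedge dd^cg_k=0$ on $A$, with $g_k=1$ on $K_k$ and $g_k=0$ on the other components. On $K_l$ we have $d^cg_k=\lambda_{kl}\alpha$, with $\lambda_{kl}<0$ for $k\ne l$ and $\sum_k\lambda_{kl}=0$.

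As in \cite{GR}, $g_k$ is pluriharmonic, because $dd^cg_k$ is primitive and
$$\int_A(dd^cg_k)^2=\sum_l\int_{K_l}\lambda_{kl}^2\,\alpha\wedge d\alpha=0.$$
So $\lambda_{kl}$ is constant on the leaves, and $\lambda_{kl}\alpha$ is cohomologous to $c_{kl}\alpha$, for constants with $c_{kl}<0$ for $k\ne l$ and $\sum_kc_{kl}=0$. By Stokes' theorem, $\sum_lc_{kl}\int_{K_l}\Theta\wedge\alpha=0$ for all $k$. By the Perron--Frobenius theorem, the kernel of $(c_{kl})$ is spanned by a positive vector.
\end{proof}

\begin{lemma}\label{lmm_positive}
Let $\Theta$ be a closed real $(1,1)$-form near $M$. If $\int_K\Theta\wedge\alpha\ge0$ for all $K$, then for each $\epsilon>0$ there is a smooth $f$ with $\Theta+\epsilon\omega+dd^cf>0$ near $Z\cap M$. If all the integrals are positive, we may take $\epsilon=0$.
\end{lemma}

\begin{proof}
Put $\Xi=\Theta+\epsilon\omega$. On each $K$ there is a function $f_K$ such that $\Xi+dd^cf_K$ is positive on the leaves. If not, the Hahn--Banach theorem gives a harmonic measure \cite{Ga} on $K$ for which the integral of $\Xi$ is nonpositive. The leaves of a closed $1$-form have polynomial growth \cite{Pl}, and on a foliation with subexponential growth every harmonic measure comes from an invariant transverse measure \cite{Ka}. The associated closed current is homologous to a positive multiple of $\alpha$: if the leaves are dense, $\alpha$ is the only invariant measure up to scale, and if they are compact they are all homologous. This contradicts the hypothesis.

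The double curves of $Z$ meet $M$ in a finite union $C$ of circles, transverse to the leaves. A large multiple $f_0$ of the squared distance from $C$ satisfies $\Xi+dd^cf_0>0$ near $C$. On $K\subset Z_i$, take the regularized maximum of $f_K+\eta\sum_{j\ne i}\log|s_{Z_j}|^2$ and $f_0-R$, with $\eta$ small and $R$ large. These functions retain the positivity along the leaves and equal $f_0-R$ near $C$. So they extend to one smooth function, equal to $f_0-R$ near $C$.

Finally, add a large multiple of $|s_Z|^2+(\phi-t)^2$. Its Levi form is semipositive at the points of $Z\cap M$, and outside $C$ its kernel is the direction of the leaves.
\end{proof}

\begin{propos}\label{prp_negative}
There is a divisor $E=\sum a_iZ_i$, with integers $a_i>0$, such that $\O(-E)$ has a metric of positive curvature near $Z\cap M$.
\end{propos}

\begin{proof}
Let $\Theta_i$ be a curvature form of $\O(Z_i)$, and $B_{ij}=\int_{Z_j\cap M}\Theta_i\wedge\alpha$. For $i\ne j$ we have $B_{ij}=\int_{Z_i\cap Z_j\cap M}\alpha\ge0$. In the first case of \eqref{eq_PF} we can take $a$ integral, and Lemmas \ref{lmm_sign} and \ref{lmm_positive} conclude the proof. We must exclude the second case.

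So let $D=\sum a_iZ_i\ne0$ with $a\ge0$ and $aB\ge0$; we may assume that the nonzero $a_i$ are at least $2$. Fix $\epsilon>0$. By the two lemmas, there is a smooth $f$ such that $H=\log|s_D|^2-f$ satisfies $dd^cH\le\epsilon\omega$ outside $Z$, near $Z\cap\{|\phi-t|\le\eta\}$, for some small $\eta>0$. Put $\kappa=(\phi-t)^2/\eta^2-1$, and consider the obstacles
$$h_\ell=\min\Big\{0,\ \frac12+\frac1\ell\log\big(e^H+e^{\ell\kappa}\big)\Big\},$$
with envelopes $u_\ell$. On $\{h_\ell<0\}$ we have $|\phi-t|<\eta$ and $H<-\ell/2$. At a point of this set outside $Z$, choose a unit vector $v$ with $\partial H(v)=\partial\phi(v)=0$. Then
$$dd^ch_\ell(v)\le\frac\epsilon\ell+\frac2\eta\,\theta(v).$$

We claim that $\theta(v)=O(\operatorname{dist}(\cdot,D)^{1/2})$, which is exponentially small in $\ell$. If $D$ is locally $\{z_1=0\}$, then $|v_1|=O(|z_1|)$. So $v$ is $O(|z_1|)$-close to the direction of a leaf of $D$, on which $\theta$ vanishes. If $D$ is locally $\{z_1z_2=0\}$ and $|z_1|\le|z_2|$, then $|v_1|=O(|z_1/z_2|)$, and the same argument applies when $|z_2|\ge|z_1|^{1/2}$. Otherwise we are within $O(|z_1|^{1/2})$ of the double curve. There $\ker\partial\phi$ is spanned by two leaf directions, so $\theta$ vanishes on it. The claim is proved.

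Thus $dd^ch_\ell$ has an eigenvalue at most $2\epsilon/\ell$ for large $\ell$. As in Proposition \ref{prp_window}, $u_\ell\to0$ in $L^1_{\rm loc}$ and $V\lesssim\epsilon V^{1/2}/\ell$. Hence
$$\limsup_{\ell\to\infty}\ \ell\,\E_L(u_\ell)\le C\epsilon ,$$
where the neighbourhood $L$ of $M$ and the constant $C$ do not depend on $\epsilon$.

On the other hand, take coordinates at a smooth point of $D\cap M$, with $D=\{z_1=0\}$ and $\partial\phi/\partial z_3\ne0$. For large $\ell$ we have $u_\ell\le-1/4$ on $M\cap\{|z_1|\le e^{-\ell}\}$. Each $z_3$-disc meets $M$ in an arc, so the two-constants theorem gives $u_\ell\le-c$ on the part of a fixed polydisc where $|z_1|\le e^{-\ell}$, with $c>0$ independent of $\epsilon$. By Lemma \ref{lmm_slices}, $\liminf\ell\,\E_L(u_\ell)\ge c'>0$, independently of $\epsilon$. For small $\epsilon$ this is a contradiction.
\end{proof}

\section{Holomorphic functions on a weakly complete threefold}

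We keep the level $t$ and the divisor $E$. The function $\log|s_E|^2$ descends to a psh function $\psi$ on a neighbourhood of $Y\cap\{\phi=t\}$ in $\Omega$. It is smooth outside $Y$, tends to $-\infty$ at $Y$, and satisfies $dd^c\psi\ge c\,\omega$; we may assume $\psi\le0$. Take $\eta>0$ such that $\Omega\cap\{|\phi-t|\le2\eta\}$ lies in a window and $\psi$ is defined near $Y\cap\{|\phi-t|\le2\eta\}$.

\begin{propos}\label{prp_rest}
The set $F=\Sigma\cap\Omega\cap\{|\phi-t|\le\eta\}$ is contained in the union of $Y$ and finitely many compact curves.
\end{propos}

\begin{proof}
Assume $F\not\subseteq Y$. Let $\chi$ be a cutoff function in the domain of $\psi$, equal to $1$ on a neighbourhood $W_0$ of $Y\cap\{|\phi-t|\le2\eta\}$. For small $r$, define the obstacle
$$h_\ell=\frac1\ell\min\Big\{0,\ \log\frac{\delta+e^{-\ell}}{r^2}-\Lambda\chi\psi\Big\}$$
on $\{\delta<r^2\}\setminus Y$, and $h_\ell=0$ elsewhere.

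Choose $\Lambda>C_0/c$. By Lemma \ref{lmm_dist}, $dd^ch_\ell$ has a negative eigenvalue almost everywhere in $W_0\cap\{h_\ell<0\}$. Outside $W_0$, it has an eigenvalue at most $C/\ell$. So Lemma \ref{lmm_contact} applies with a compact set $L$ disjoint from $Y$. By \eqref{eq_mixed} and the definition of $Y$,
$$V\lesssim\E_{L'}(u_\ell)/\ell\lesssim I_2/\ell\lesssim V^{2/3}/\ell .$$
Hence $V\lesssim\ell^{-3}$. As in Proposition \ref{prp_compact}, a limit of $\ell u_\ell$ has Lelong numbers bounded below on $F\setminus Y$. So $F\setminus Y$ lies in a proper analytic subset $A$ of $\Omega$.

Let $B\not\subseteq Y$ be a two-dimensional component of $A$ which meets $F$. Then $\theta^2\not\equiv0$ on $B$, for otherwise $B\subseteq\Sigma$, against Proposition \ref{prp_window}. Lift to a desingularization of $B$ the part of $F$ lying in $B_\reg$ and in no other component of $A\cup Y$. By (a), its closure is a compact local maximum set, or is empty. By Proposition \ref{prp_compact} in dimension $2$, it lies in a curve.

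Thus $F\setminus Y$ lies in a curve. Its closure is a compact local maximum set, so (b) concludes the proof.
\end{proof}

After moving $t$ slightly and shrinking $\eta$, we therefore have
$$\Sigma\cap\Omega\cap\{|\phi-t|\le\eta\}\subseteq Y.$$
Put $\Omega_t=\Omega\cap\{\phi<t\}$.

\begin{lemma}\label{lmm_fibres}
Let $A$ be an irreducible analytic subset of $\Omega_t$, of positive dimension, on which all the functions of $\O(\Omega_t)$ are constant. Then $A$ is compact or $A\subseteq Y$.
\end{lemma}

\begin{proof}
Let $p\in b\Omega_t\setminus Y$, and let $q$ be the Levi polynomial of $\phi$ at $p$. As $\phi$ is strictly psh at $p$, for $s>t$ close to $t$ the local equation $q=0$ defines a closed hypersurface of $\widetilde\Omega_s=\pi^{-1}(\Omega_s)$ which misses $\widetilde\Omega_t$ and $Z$.

The curvature of $\O(-E)$, plus a large multiple of $\theta$, is positive on $\{|\phi-t|\le\eta\}$. Ohsawa's theorem \cite{Oh} states that, on a manifold with a smooth psh exhaustion, high powers of a line bundle which is positive outside a compact set have finite-dimensional $H^1$. So $H^1(\widetilde\Omega_s,\O(-kE))$ is finite-dimensional for large $k$.

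Following Grauert \cite{Gr}, a nontrivial linear combination of the principal parts $q^{-j}$, $j\ge1$, is then the principal part of a meromorphic section of $\O(-kE)$ with no other poles. This section gives a holomorphic function on $\Omega_t$ which tends to infinity at $p$. Hence $A$ does not accumulate at $p$.

Suppose that $A$ is noncompact and $A\not\subseteq Y$. Then $\sup_A\phi=t$, and $A$ accumulates on $b\Omega_t$ only at points of $Y$. So $\psi$ is defined on $A\cap\{\phi\ge t'\}$ for some $t'<t$, and it tends to $-\infty$ as $\phi\to t$. For small $\epsilon>0$, the function $\phi+\epsilon\psi$ has a maximum on this set at a point where $\phi>t'$. This is impossible, since it is strictly psh outside $Y$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{teo_main}]
If $X$ is compact, (1) holds. If $X$ is noncompact and (1) fails, $\Sigma$ is locally pluripolar by Corollary \ref{cor_polar}. Given $U\Subset X$, choose $\Omega$ and $t$ as above with $U\Subset\Omega_t$.

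By the Noetherian property, there is a holomorphic map $f:\Omega_t\to\C^N$ whose fibres in $U$ are the common level sets of all the functions of $\O(\Omega_t)$. The set $S$ of points of $U$ which are not isolated in their fibre is analytic.

By Lemma \ref{lmm_fibres}, each point of $S$ lies in $Y$ or on a compact subvariety of positive dimension. Such a subvariety is contained in $\Sigma^0$. So is $Y$, by Corollary \ref{cor_null} applied to the desingularizations of its components. Hence $S\subseteq\Sigma^0$.

Conversely, let $x\in U\setminus S$. The function $|f-f(x)|^2$ is positive on a small sphere around $x$. Inside the sphere, replace it by its regularized maximum with $\epsilon(1+|z|^2)$; we get a smooth psh function on $\Omega_t$ which is strictly psh at $x$. Its regularized maximum with $\Lambda(\phi-t')$, for $\phi(x)<t'<t$ and $\Lambda$ large, is unchanged near $x$. It extends to a smooth psh exhaustion of $X$, by the function $\max(\Lambda(\phi-t'),0)$ suitably regularized. So $x\notin\Sigma$, and
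$$S=\Sigma^0\cap U=\Sigma\cap U.$$

Let $A$ be a noncompact irreducible component of $\Sigma$. Every irreducible component of $A\cap\Omega$ is noncompact. For a suitable $t$ close to $0$, it therefore has an open subset in $\{|\phi-t|<\eta\}$, where $\Sigma=Y$. So $A$ is a surface on which $\theta^2=0$. By Corollary \ref{cor_null}, the same is true with $\phi$ replaced by the exponential of any smooth psh exhaustion of $X$, and that corollary describes the levels.

Finally, if all the components of $\Sigma$ are compact, then $\phi(\Sigma)$ is countable. By \cite[Lemma 2.1]{MS}, $X$ is a modification of a Stein space.
\end{proof}

Two consequences follow at once. The first answers, for our threefolds, the question on regularity recalled in \cite{BM}, since the kernel of class $\mathcal C^k$ lies between $\Sigma^0$ and $\Sigma$.

\begin{corol}
Let $X$ be as in Theorem \ref{teo_main}. The minimal kernels defined by psh exhaustions of class $\mathcal C^k$, $0\le k\le\infty$, all coincide.
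\end{corol}

The second is a Nakai--Moishezon criterion for the Levi problem, with no K\"ahler hypothesis.

\begin{corol}
A connected threefold $X$ with a smooth psh exhaustion is Stein if and only if, for every irreducible analytic set $A\subseteq X$ of dimension $d\in\{1,2,3\}$, some smooth psh function $\rho$ on $X$ satisfies $(dd^c\rho)^d\not\equiv0$ on $A_\reg$.
\end{corol}

\begin{proof}
The condition is clearly necessary. It excludes compact curves and surfaces, so Theorem \ref{teo_main} applies. It also excludes case (1) and, by Corollary \ref{cor_null}, the noncompact components of $\Sigma$. So $\Sigma=\emptyset$, and $X$ is Stein by \cite{Gr}.
\end{proof}

We do not know whether Theorem \ref{teo_main} holds for non-K\"ahler threefolds containing compact surfaces. In dimension at least four we only prove Corollary \ref{cor_polar}; there, noncompact components of codimension two or more would need a substitute for Lemma \ref{lmm_hodge}.

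\end{document}
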